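\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\1{\mathbf{1}}
\def\sX{\mathsf{X}}
\def\sZ{\mathsf{Z}}
\def\sU{\mathsf{U}}
\def\sW{\mathsf{W}}
\def\sD{\mathsf{D}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\fc{\mathfrak{c}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{The separability transition of the decohered toric code}
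\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $L\times L$ toric code under bit-flip noise has a sharp separability transition. It occurs at the edge $p_*$ of the paramagnetic phase of the random-bond Ising model on the Nishimori line. For $p>p_*$, every noisy code state is close in trace norm to a mixture of states prepared by circuits of range $O(\log L)$. For $p\le p_*$, it is asymptotically orthogonal to every such mixture, even with range $L^{1/26}$. We also show that $p_*$ is the optimal decoding threshold of surface codes whose aspect ratio grows slightly faster than logarithmically. With the threshold understood in this sense, this proves the correspondence between separability and error correction predicted by Chen and Grover. The main tool is a subadditivity inequality for information on planar graphs.
\end{abstract}

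\section{Introduction}\label{sec:intro}

The toric code \cite{Kitaev} under local noise has become the basic example in the study of topological order in mixed states, largely because of its connection with the random-bond Ising model \cite{DKLP}. Strong noise destroys the encoded information. It is natural to ask whether it destroys the long-range entanglement at the same moment, so that the state becomes a classical mixture of outputs of shallow circuits. Chen and Grover \cite{CG} predicted that it does, and called this a separability transition. In this article we prove that the transition exists, that it is sharp, and that it takes place at a decoding threshold.

Let $\T_L=(V,E)$ be the $L\times L$ square lattice torus, $L\ge3$. Place a qubit on every edge, and use the basis $\ket y$, $y\in\{\pm1\}^E$. The operator $\sX_e$ negates $y_e$, and $\sZ_e$ multiplies $\ket y$ by $y_e$. We write $\sX_F$ and $\sZ_F$ for their products over $e\in F$. The \textbf{toric code} is the subspace fixed by $\sX_F$ whenever $F$ is the set of edges at a vertex, and by $\sZ_F$ whenever $F$ is the boundary of a face. A \textbf{code state} is any density matrix supported on this subspace. For $p\in[0,\frac12]$, the channel $\cN_p$ applies each $\sX_e$ independently with probability $p$.

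We measure distances between edges by the $\ell^\infty$ distance between their midpoints. A circuit is a sequence of layers, each made of unitary gates with disjoint supports. Its \textbf{range} is the sum, over the layers, of the largest diameter of a gate in the layer. In particular, a nearest-neighbour circuit of depth $R$ has range at most $R$. Following Hastings \cite{Hastings}, we call a state \textbf{$R$-separable} if it is a mixture of states obtained from pure product states by circuits of range at most $R$. Each edge may carry finitely many ancillas, which are discarded at the end. Set
\[
\delta_R(\rho):=\inf\big\{\tfrac12\|\rho-\rho'\|_1:\ \rho'\text{ is $R$-separable}\big\}\in[0,1].
\]

We next define the critical point. Let $(\sigma_v)$ be independent uniform signs on the vertices of a graph. Let $(\xi_e)$ be further independent signs on its edges, equal to $-1$ with probability $p$, and put
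\begin{equation}\label{eq:model}
Y=\xi\cdot\nabla\sigma,\qquad\text{where }(\nabla\sigma)_{\{u,v\}}=\sigma_u\sigma_v.
\end{equation}
Given the restriction $Y_S$ to a finite edge set $S$, the spins form an Ising model with couplings $\beta Y_e$, where $\tanh\beta=t:=1-2p$. Up to a gauge transformation, this is the $\pm J$ random-bond Ising model on the \textbf{Nishimori line} \cite{Nishimori}. For $x\in\Z^2$, define
\[
\kappa(x):=\sup_S\ \E\big|\E[\sigma_0\sigma_x\mid Y_S]\big|,
\]
the supremum being over finite sets of edges of $\Z^2$. We say that $p$ is \textbf{paramagnetic} if $\kappa(x)$ decays exponentially in $\|x\|$, and we let $p_*$ be the infimum of the paramagnetic values.

\medskip
Our first result locates the separability transition.

\begin{thm}\label{thm:main}
Let $1\le R\le L$ be integers, let $\omega$ be any code state on $\T_L$, and let $\rho=\cN_p(\omega)$.
\begin{enumerate}[a.]
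\item If $p>p_*$, then $\delta_R(\rho)\le CLe^{-cR}$, where $C,c>0$ depend only on $p$.
\item If $p\le p_*$, then $\delta_R(\rho)\ge1-2\exp(-cL^2/R^{50})$, where $c>0$ is universal.
\end{enumerate}
\end{thm}

Thus, whenever $\log L\ll R\le L^{1/26}$, the limit of $\delta_R(\rho)$ jumps from $1$ to $0$ at $p_*$. The circuits in the first part have four layers, followed by single-qubit gates, and use no ancillas. They can be replaced by two-qubit circuits of polylogarithmic depth (Remark~\ref{rmk:gates}).

Our second result identifies $p_*$ as a decoding threshold. The \textbf{$w\times h$ surface code} is the planar version of the toric code on the rectangle $[0,w]\times[0,h]$, with rough boundaries on the left and right and smooth boundaries on the top and bottom \cite{DKLP}. It encodes one qubit.

\begin{thm}\label{thm:decoding}
Let $w,h\to\infty$ with $h/(w\log w)\to\infty$ and $(\log h)/w\to0$. Under bit-flip noise of rate $p$, the success probability of the optimal decoder for the $w\times h$ surface code tends to $1$ if $p\le p_*$, and to $\frac12$ if $p>p_*$.
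\end{thm}

So the decohered toric code is short-range entangled exactly when error correction fails for, say, the $w\times w\log^2w$ surface codes. We stress that Theorem~\ref{thm:decoding} does not cover bounded aspect ratios. Let $p_c$ be the supremum of the rates at which the optimal decoder on the square torus $\T_L$ succeeds with probability tending to $1$. It is positive \cite{DKLP}, and numerically $p_c\approx0.109$ \cite{HPP}. The physics literature, including \cite{CG}, takes for granted that the Nishimori line has a single transition, so that $p_c=p_*$. We do not prove this classical statement. We obtain the following bounds.

\begin{corollary}\label{cor:bounds}
We have $p_c\le p_*\le\frac{2-\sqrt2}{4}<0.1465$. In particular, part b of Theorem~\ref{thm:main} holds for all $p\le p_c$, and part a holds for all $p\ge0.1465$.
\end{corollary}

Let us describe what was known. Chen and Grover \cite{CG} wrote the decohered state as an explicit mixture of pure states. They argued that these states are trivial in the paramagnetic phase, on the basis of an anyon condensation order parameter and a heuristic computation of the topological entanglement entropy. Manoj, Weinstein and Alicea \cite{MWA} made this rigorous for $p$ sufficiently close to $\frac12$, using a cluster expansion to construct gapped parent Hamiltonians. Their conclusion is exact but perturbative, while ours allows an exponentially small error and covers the whole phase.

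In the other direction, Kim and McGinley \cite{KM} proved long-range entanglement for a wide class of codes when the noise is below an explicit constant. Long-range entanglement has also been derived from the existence of a local recovery channel \cite{WSMG,LSLHW}, and, for generic encoded states, from positivity of the coherent information \cite{NSBBH}. Part b of Theorem~\ref{thm:main} needs no such assumption, holds for every code state, and includes the critical point.

\medskip
The key step in all of our proofs is Proposition~\ref{prop:sub}. It says that on a planar graph, the information about one spin carried jointly by the spins along a face is at most the sum of the information they carry individually. Inequalities of this flavour were known for other measures of information on trees \cite{EKPS} and on series-parallel graphs \cite{AB2}. Ours comes from the Pfaffian structure of the planar Ising model, and yields a finite-size criterion in the manner of Simon and Lieb \cite{Simon,Lieb} (see also \cite{DT}). Above $p_*$, it lets us sample the noisy configuration by local rules, and running the sampler coherently gives the circuit. At and below $p_*$, it forces polynomially large correlations, from which we build a local entanglement witness.

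\paragraph{Organization.}
Section~\ref{sec:background} collects basic facts about the model \eqref{eq:model} and the Pfaffian identities we need. In Section~\ref{sec:info} we prove subadditivity, the finite-size criterion and Theorem~\ref{thm:decoding}. Section~\ref{sec:sre} contains the proofs of Theorem~\ref{thm:main}a and Corollary~\ref{cor:bounds}, and Section~\ref{sec:lre} that of Theorem~\ref{thm:main}b. Some open questions appear in Section~\ref{sec:open}.

\section{Background}\label{sec:background}

\subsection{The Nishimori line}

Consider the model \eqref{eq:model} on a finite graph, and let $S$ be a set of edges, which we call \textbf{observed}. For a nonempty vertex set $A$, let $[\sigma]_A$ be the restriction of $\sigma$ to $A$ modulo a global sign. For nonempty $A$ and $B$, define
\[
\kappa_S(A,B):=\E\big|\E[\sigma_a\sigma_b\mid Y_S,[\sigma]_A,[\sigma]_B]\big|,\qquad a\in A,\ b\in B.
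\]
This does not depend on the choice of $a$ and $b$. We omit braces around singletons. By Jensen's inequality, $\kappa_S(A,B)$ increases with $S$, $A$ and $B$. It is continuous in $p$. It decreases in $p$, since a larger noise rate can be simulated by flipping the entries of $Y$ independently.

For every fixed assignment of signs $s$ to the vertices, $(s\sigma,Y\cdot\nabla s)$ has the same law as $(\sigma,Y)$. We refer to this as \textbf{gauge symmetry}. It implies that
\begin{equation}\label{eq:gauge}
\kappa_S(A,B)=\E\Big[\,\big|\E[\sigma_a\mid Y_S,[\sigma]_A,\sigma|_B]\big|\ \Big|\ \sigma|_B=s\Big]\qquad\text{for every }s\in\{\pm1\}^B.
\end{equation}
Taking $s\equiv1$ shows that, for disjoint $A$ and $B$, the value of $\kappa_S(A,B)$ does not change if $B$ is contracted to a single vertex. The same holds for $A$.

\begin{lemma}\label{lem:cut}
Let $V_1,V_2$ be vertex sets with $U=V_1\cap V_2\neq\emptyset$. Suppose that $A\subset V_1$, $B\subset V_2$ and $S=S_1\sqcup S_2$, where the edges of $S_i$ have both endpoints in $V_i$. Then
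\[
\kappa_S(A,B)\le\kappa_{S_1}(A,U)\,\kappa_{S_2}(B,U).
\]
\end{lemma}

\begin{proof}
By Jensen's inequality, revealing $\sigma|_U$ can only increase the left-hand side. Given $\sigma|_U$, the pairs $(\sigma|_{V_1},Y_{S_1})$ and $(\sigma|_{V_2},Y_{S_2})$ are independent. The conditional expectation of $\sigma_a\sigma_b$ therefore becomes
\[
\E[\sigma_a\mid Y_{S_1},[\sigma]_A,\sigma|_U]\cdot\E[\sigma_b\mid Y_{S_2},[\sigma]_B,\sigma|_U],
\]
and the two factors are independent given $\sigma|_U$. Now apply \eqref{eq:gauge} to each factor.
\end{proof}

\subsection{Pfaffian identities}

Let $G$ be a finite graph with edge weights $\lambda_e\in(-1,1)$. Write $\mathbf E$ for an average over uniform signs. For a list $T$ of vertices, possibly with repetitions, put $\sigma_T=\prod_{v\in T}\sigma_v$ and
\begin{equation}\label{eq:Z}
z(\sigma):=\prod_e\big(1+\lambda_e(\nabla\sigma)_e\big)>0,\qquad Z(T):=\mathbf E_\sigma[\sigma_T\,z(\sigma)].
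\end{equation}
Thus $Z(\emptyset)$ is the generating function of the even subgraphs of $G$.

We call a function $W$ on the subsets of a finite ordered set \textbf{Pfaffian} if $W(\emptyset)\ne0$ and there is an antisymmetric matrix $M$ with $W(T)=W(\emptyset)\Pf M_T$ for all $T$. Here $M_T$ is the principal submatrix, and a Pfaffian of odd order is zero.

\begin{thm}[Groeneveld--Boel--Kasteleyn \cite{GBK}; see also \cite{ADTW}]\label{thm:GBK}
Let $G$ be a connected plane graph, and let $v_1,\dots,v_k$ occur in this order along the boundary walk of a face. Then $T\mapsto Z((v_i)_{i\in T})$ is Pfaffian.
\end{thm}

The theorem is often stated for positive weights and distinct vertices. After clearing denominators it is a polynomial identity in the weights, so their signs are irrelevant. Repeated vertices are handled by attaching pendant edges of weight $1$ inside the face.

We need a version with marked vertices on two faces. It is an instance of the Pfaffian formula for the order--disorder variables of Kadanoff and Ceva \cite{KC,ADTW}. We include the derivation in order to fix the signs.

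\begin{lemma}\label{lem:twoface}
Let $G$ be a connected plane graph. Let $x_1,x_2$ be vertices on a face $f$, and let $U$ be a set of vertices on a different face $f'$. Regard $x_1$, $x_2$ and the elements of $U$ as distinct labels. After possibly exchanging $x_1$ and $x_2$, there are an order on $U$ and an edge set $\Gamma$, neither depending on the weights, with the following property. Let $\tilde z,\tilde Z$ be defined by \eqref{eq:Z} with the weights on $\Gamma$ negated. Then
\[
W(T):=\begin{cases}\tilde Z(T)&\text{if $T$ contains exactly one of $x_1,x_2$},\\ Z(T)&\text{otherwise}\end{cases}
\]
is Pfaffian on the ordered set $x_1<x_2<U$.
\end{lemma}

\begin{proof}
Take a simple dual path from $f$ to $f'$, and let $\Gamma=\{e_1,\dots,e_k\}$ be the edges it crosses, in order. Let $a_i$ and $b_i$ be the left and right endpoints of $e_i$. Deleting $\Gamma$ leaves a connected graph in which the faces along the path have merged into one. The boundary walk of this face visits, in order,
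\[
a_k,\dots,a_1,\quad x_1,x_2,\quad b_1,\dots,b_k,\quad\text{the vertices of }U.
\]
Treat all of these as distinct labels. By Theorem~\ref{thm:GBK}, the function $W_0$ given by \eqref{eq:Z} for $G\setminus\Gamma$ is Pfaffian. For sets $T$ avoiding $a_1,b_1,\dots,a_i,b_i$, define
\[
W_i(T):=W_{i-1}(T)+(-1)^{|T\cap\{x_1,x_2\}|}\lambda_{e_i}W_{i-1}(T\cup\{a_i,b_i\}).
\]
This restores the edge $e_i$ with the required sign. Hence $W_i(\emptyset)>0$ and $W_k=W$.

Suppose that $W_{i-1}$ is Pfaffian with matrix $M$. If $\lambda_{e_i}=0$, then clearly so is $W_i$. Otherwise, note that $x_1,x_2$ are the only remaining labels between $a_i$ and $b_i$. Moving $a_i,b_i$ to the front of $T\cup\{a_i,b_i\}$ is therefore a permutation of sign $(-1)^{|T\cap\{x_1,x_2\}|}$, and
\[
W_i(T)=W_{i-1}(\emptyset)\big(\Pf M_T+\lambda_{e_i}\Pf M_{(a_i,b_i,T)}\big)=\lambda_{e_i}W_{i-1}(\emptyset)\Pf M'_{(a_i,b_i,T)}.
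\]
Here $M'$ is the antisymmetric matrix obtained from $M$ by adding $1/\lambda_{e_i}$ to the entry $(a_i,b_i)$. Taking $T=\emptyset$ shows that $M'_{a_ib_i}\ne0$. Consequently $\Pf M'_{(a_i,b_i,T)}=M'_{a_ib_i}\Pf M''_T$, where $M''$ is the Schur complement of the block $\{a_i,b_i\}$ in $M'$. Thus $W_i$ is Pfaffian, and the lemma follows by induction.
\end{proof}

\section{Information on planar graphs}\label{sec:info}

\subsection{Subadditivity}

\begin{prop}\label{prop:sub}
Let $G$ be a finite plane graph with observed edges $S$, and let $U$ be a nonempty set of vertices lying on one face.
\begin{enumerate}[a.]
\item For every vertex $x$,
\[
\kappa_S(x,U)\le\sum_{v\in U}\kappa_S(x,v).
\]
\item If $G$ is connected and $x_1,x_2$ lie together on a different face, then
\[
\E\big|\E[\sigma_{x_1}\sigma_{x_2}\mid Y_S,\sigma|_U]-\E[\sigma_{x_1}\sigma_{x_2}\mid Y_S]\big|\le\Big(\sum_{i=1,2}\sum_{v\in U}\kappa_S(x_i,v)\Big)^{1/2}.
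\]
\end{enumerate}
\end{prop}

\begin{proof}
By continuity we may assume that $p>0$. For part a, add unobserved edges between different components until $G$ is connected, which splits no face. Then attach a small unobserved triangle at $x$, and put $x_1=x_2=x$. In both parts we are now in the setting of Lemma~\ref{lem:twoface}.

For $y\in\{\pm1\}^S$, use the weights $\lambda_e=ty_e$ on $S$ and $\lambda_e=0$ elsewhere. With respect to uniform measure, $(\sigma,Y_S)$ has density $z$ and $Y_S$ has density $Z(\emptyset)$. For $A\subset\{x_1,x_2\}$ and $s\in\{\pm1\}^U$, let
\[
g_A(s):=\sum_{T\subset U}W(A\cup T)\,s_T.
\]
This equals $\mathbf E_\sigma[\sigma_A\tilde z\mid\sigma|_U=s]$ if $|A|=1$, and $\mathbf E_\sigma[\sigma_Az\mid\sigma|_U=s]$ otherwise. Writing $\|g\|=\mathbf E_s|g(s)|$, we get from the positivity of $z$ and $\tilde z$ that
\begin{equation}\label{eq:norms}
\|g_\emptyset\|=Z(\emptyset),\qquad\|g_{x_2}\|\le\tilde Z(\emptyset).
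\end{equation}
Negating $y$ on $\Gamma\cap S$ preserves the uniform measure, so the tildes disappear when we average over $y$:
\begin{equation}\label{eq:untwist}
\mathbf E_y\tilde Z(\emptyset)=1,\qquad\mathbf E_y|\tilde Z(x_1,v)|=\kappa_S(x_1,v),\qquad\mathbf E_y\|g_{x_1}\|=\kappa_S(x_1,U).
\end{equation}

For $v\in U$, define a linear operator on functions of $s$ by
\[
\cD_vs_T:=\1_{\{v\notin T\}}(-1)^{|\{u\in T:\,u<v\}|}s_{T\cup\{v\}}.
\]
It averages out the coordinate $s_v$, negates the coordinates before $v$, and multiplies by $s_v$. Hence $\|\cD_vg\|\le\|g\|$ for every $g$. Expand the Pfaffians $W(\{x_1\}\cup T)$ and $W(\{x_1,x_2\}\cup T)$ along the row of $x_1$, multiply by $s_T$, and sum over $T\subset U$. This gives
\begin{align}
Z(\emptyset)\,g_{x_1}&=\sum_{v\in U}\tilde Z(x_1,v)\,\cD_vg_\emptyset,\label{eq:row1}\\
Z(\emptyset)\,g_{\{x_1,x_2\}}-Z(x_1,x_2)\,g_\emptyset&=-\sum_{v\in U}\tilde Z(x_1,v)\,\cD_vg_{x_2}.\label{eq:row2}
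\end{align}
By \eqref{eq:norms} and \eqref{eq:row1}, we have $\|g_{x_1}\|\le\sum_v|\tilde Z(x_1,v)|$. Averaging over $y$ and using \eqref{eq:untwist} proves part a.

For part b, let $\Delta(y)$ be the conditional expectation, given $Y_S=y$, of the absolute difference in the statement. It is the mean absolute deviation of a random variable with values in $[-1,1]$, so $\Delta\le1$. Given $Y_S=y$, the density of $\sigma|_U$ is $g_\emptyset/Z(\emptyset)$. Therefore \eqref{eq:norms} and \eqref{eq:row2} give
\[
\Delta=\frac{\|Z(\emptyset)g_{\{x_1,x_2\}}-Z(x_1,x_2)g_\emptyset\|}{Z(\emptyset)^2}\le\frac{\tilde Z(\emptyset)\sum_v|\tilde Z(x_1,v)|}{Z(\emptyset)^2}.
\]
It follows that
\[
\E\,\Delta(Y_S)\le\mathbf E_y\big[Z(\emptyset)\sqrt\Delta\big]\le\mathbf E_y\Big[\Big(\tilde Z(\emptyset)\sum_v|\tilde Z(x_1,v)|\Big)^{1/2}\Big].
\]
The Cauchy--Schwarz inequality and \eqref{eq:untwist} complete the proof.
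\end{proof}

\subsection{A finite-size criterion}

We write $(i,j)$ for the coordinates of the plane. For an integer $n\ge1$, let $\cO$ be either the square $[-n,n]^2$ or the octagon
\[
\{|i|\le2n,\ |j|\le2n,\ |i|+|j|\le3n\}.
\]
Let $\Lambda$ be the set of lattice points in the interior of $\cO$. Let $\partial\Lambda$ be the set of their neighbours outside $\Lambda$, and let $S(\Lambda)$ be the set of edges meeting $\Lambda$. Note that $\partial\Lambda$ lies on the boundary of $\cO$.

\begin{lemma}\label{lem:criterion}
The set of paramagnetic values is $(p_*,\frac12]$. If $p\le p_*$, then for every such $\cO$ there is a $v\in\partial\Lambda$ with $\kappa_{S(\Lambda)}(0,v)\ge|\partial\Lambda|^{-2}$.
\end{lemma}

\begin{proof}
Let $\varphi=\sum_{v\in\partial\Lambda}\kappa_{S(\Lambda)}(0,v)$. Take $x\notin\Lambda$ and a finite set $S\supset S(\Lambda)$. The set $\partial\Lambda$ lies on the outer face of $S(\Lambda)$. Since $\Lambda$ is connected, it also lies on one face of the graph left after deleting $\Lambda$. Lemma~\ref{lem:cut} and Proposition~\ref{prop:sub}a give
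\[
\kappa_S(0,x)\le\kappa_{S(\Lambda)}(0,\partial\Lambda)\,\kappa_{S\setminus S(\Lambda)}(x,\partial\Lambda)\le\varphi\sum_{v\in\partial\Lambda}\kappa(x-v).
\]
If $|\partial\Lambda|\varphi<1$, then taking the supremum over $S$ and iterating shows that $p$ is paramagnetic. Conversely, if $p$ is paramagnetic, then $|\partial\Lambda|\varphi<1$ for a large square.

Since $\varphi$ is continuous and decreasing in $p$, the paramagnetic values form a relatively open, upward closed subset of $[0,\frac12]$. It contains $\frac12$ and not $0$, so it equals $(p_*,\frac12]$. For $p\le p_*$ we must then have $|\partial\Lambda|\varphi\ge1$, which gives the second claim.
\end{proof}

We now move both endpoints of this correlation to the boundary of a region. This will allow us to concatenate disjoint copies of the region.

\begin{lemma}\label{lem:wedge}
Let $p\le p_*$ and $n\ge1$.
\begin{enumerate}[a.]
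\item There are an edge set $S$ in $[0,n]\times[-n,n]$ and vertices $u,v$ on the left and right sides of this rectangle such that $\kappa_S(u,v)\ge(192n^3)^{-1}$.
\item There are an edge set $S$ in the region $\{0\le j\le i,\ n/2\le i\le5n\}$, with no edge along the line $j=0$, and vertices $u,v$ of this region, one on $j=0$ and one on $j=i$, such that $\kappa_S(u,v)\ge(720n^3)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{lem:criterion}. Let $\ell$ be a vertical or diagonal line through $0$ that misses $v$, and put $U=\ell\cap\cO\cap\Z^2$. Let $S$ consist of the edges of $S(\Lambda)$ having an endpoint strictly on the same side of $\ell$ as $v$. Then $S$ lies in a closed half-plane bounded by $\ell$, so $U$ is on its outer face. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:sub}a,
\[
|\partial\Lambda|^{-2}\le\kappa_{S(\Lambda)}(0,v)\le\kappa_S(v,U)\le\sum_{u\in U}\kappa_S(u,v).
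\]
Hence some $u\in U$ satisfies $\kappa_S(u,v)\ge|U|^{-1}|\partial\Lambda|^{-2}$.

For part a, use the square. By symmetry we may assume that $v$ is on the right side, and we take $\ell=\{i=0\}$. Here $|\partial\Lambda|\le8n$ and $|U|\le3n$.

For part b, use the octagon, for which $|\partial\Lambda|\le12n$ and $|U|\le5n$. By symmetry there are two cases.
\begin{itemize}
\item If $v$ is on the side $i=2n$, take $\ell=\{i+j=0\}$. Then $S$ lies in the wedge $\{i+j\ge0,\ i\le2n\}$ with apex $(2n,-2n)$. On the intersection of this wedge with $\cO$, the vertical distance $j+2n$ from the apex is between $n/2$ and $4n$.
\item If $v$ is on the side $i+j=3n$, take $\ell=\{i=0\}$. Then $S$ lies in the wedge $\{i\ge0,\ i+j\le3n\}$ with apex $(0,3n)$. On $\cO$, the vertical distance $3n-j$ from the apex is between $n$ and $5n$.
\end{itemize}
In both cases the wedge has angle $\pi/4$, the vertices $u,v$ lie on its two sides, and no edge of $S$ runs along its vertical side. A lattice isometry maps the wedge to $\{0\le j\le i\}$.
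\end{proof}

\subsection{Decoding surface codes}

\begin{proof}[Proof of Theorem~\ref{thm:decoding}]
Let $A$ and $B$ be the left and right sides of $[0,w]\times[0,h]$. Let $K(w,h)=\kappa_S(A,B)$, where $S$ is the set of all edges of the rectangle. Contract $A$ and $B$ to vertices $a$ and $b$, and discard the loops. Then $Y$ is the outcome of measuring every $\sZ_e$ in the noisy surface code, when the encoded bit is $\sigma_a\sigma_b$. Decoding amounts to guessing this bit from $Y$ \cite{DKLP}, so the optimal success probability is $\frac12(1+K(w,h))$.

Suppose that $p>p_*$. Apply Proposition~\ref{prop:sub}a first to $B$, in the plane graph where $A$ is contracted, and then to $A$, in the original graph. We get
\[
K(w,h)\le\sum_{v\in B}\kappa_S(A,v)\le\sum_{v\in B}\sum_{u\in A}\kappa_S(u,v)\le C(h+1)^2e^{-cw}\to0.
\]

Suppose that $p\le p_*$, and let $n=\lfloor h/2\rfloor$. Cutting along a column with Lemma~\ref{lem:cut} shows that $K(w+w',h)\le K(w,h)K(w',h)$. Together with Lemma~\ref{lem:wedge}a and monotonicity, this gives
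\[
(192n^3)^{-1}\le K(n,h)\le K(w,h)^{\lfloor n/w\rfloor}.
\]
Thus $-\log K(w,h)=O\big((w\log h)/h\big)$, which tends to $0$ since $h/(w\log w)\to\infty$.
\end{proof}

\section{The decohered code as a mixture of shallow circuits}\label{sec:sre}

In this section $p>p_*$, so that $t<1$. The constants $C,c>0$ depend only on $p$ and may change from line to line.

Call $\zeta\in\{\pm1\}^E$ \textbf{flat} if its product around every face of $\T_L$ is $1$. The flat configurations form a group $\cF$, in which the gradients $\nabla\sigma$ form a subgroup of index $4$. For each of the four cosets $\fc$, let $P_\fc$ be the law of $\zeta\cdot\xi$, where $\zeta$ is uniform in $\fc$ and independent of the noise $\xi$. For a probability measure $Q$ on $\{\pm1\}^E$, write
\[
\ket{\psi_Q}:=\sum_y\sqrt{Q(y)}\,\ket y.
\]

We first approximate all four laws by a single measure that can be sampled locally. The circuit is the usual coherent version of sequential sampling \cite{GR}. The use of an approximate Markov property to make such a preparation local is familiar from \cite{BK,SH}. We write $\KL$ for relative entropy.

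\begin{lemma}\label{lem:sampler}
Let $r\ge2$ be an integer with $4r+4\le L$. There is a probability measure $Q$ such that $\ket{\psi_Q}$ is prepared from a product state by a four-layer circuit of range at most $32r$, and
\[
\KL(P_\fc\,\|\,Q)\le\eta:=CL^2e^{-cr}\qquad\text{for all four cosets }\fc.
\]
\end{lemma}

\begin{proof}
Cut the cycle $\Z/L\Z$ into an even number of arcs, each with between $2r+2$ and $4r+4$ vertices. Products of arcs partition $\T_L$ into blocks. Give the blocks four colours, according to the parities of the two arcs. For each edge $e$, choose an endpoint $x(e)$, and assign $e$ to the block containing it. Order the edges by colour, then by block, and arbitrarily within a block. Let $B_e$ be the box of radius $r$ around $x(e)$, let $U_e$ be its set of $8r$ boundary vertices, and let $S_e$ be the set of edges of $B_e$ that precede $e$.

Fix $\fc$ and $e$. A flat configuration is a gradient on the box $B_e$, so some $\zeta_0\in\fc$ equals $1$ on $B_e$. We can therefore realize $P_\fc$ as the law of $Y=\zeta_0\cdot\xi\cdot\nabla\sigma$. On $B_e$, this is the model \eqref{eq:model}. Put
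\[
m=\E[(\nabla\sigma)_e\mid Y_{S_e}],\qquad m'=\E[(\nabla\sigma)_e\mid Y_{<e}],\qquad m''=\E[(\nabla\sigma)_e\mid Y_{S_e},\sigma|_{U_e}].
\]
The function $m=m_e(Y_{S_e})$ does not depend on $\fc$. Define
\[
Q(y):=\prod_e\tfrac12\big(1+t\,y_e\,m_e(y_{S_e})\big).
\]

Given $\sigma|_{U_e}$, the spins and observations in $B_e$ are independent of the observations outside $B_e$. Hence $m'=\E[m''\mid Y_{<e}]$. By Jensen's inequality and Proposition~\ref{prop:sub}b applied to $B_e$,
\[
\E|m'-m|\le\E|m''-m|\le\Big(16r\sup_{\|x\|_\infty\ge r-1}\kappa(x)\Big)^{1/2}\le Ce^{-cr}.
\]
Given the earlier edges, $Y_e$ has mean $tm'$ under $P_\fc$ and mean $tm$ under $Q$. The relative entropy between these two laws is at most their $\chi^2$ divergence, which is
\[
\frac{t^2(m'-m)^2}{1-t^2m^2}\le\frac{2|m'-m|}{1-t^2}.
\]
The chain rule, applied to the $2L^2$ edges, gives the bound on $\KL(P_\fc\|Q)$.

To prepare $\ket{\psi_Q}$, start with every qubit in the state $\ket{{+1}}$ and go through the edges in order. At the edge $e$, apply a rotation controlled by the qubits of $S_e$ which sends $\ket{{+1}}$ to
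\[
\sum_{y_e=\pm1}\sqrt{\tfrac12\big(1+t\,y_e\,m_e(y_{S_e})\big)}\ \ket{y_e}.
\]
The rotations belonging to one block multiply to a single gate. It is supported in the $r$-neighbourhood of the block, which has diameter at most $6r+4\le8r$. Distinct blocks of the same colour have disjoint $r$-neighbourhoods, so each colour is one layer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}a]
By increasing $C$ we may assume that $R\ge64$. Apply Lemma~\ref{lem:sampler} with $r=\lfloor R/32\rfloor$.

Let $\ket\Omega=|\cF|^{-1/2}\sum_{\zeta\in\cF}\ket\zeta$. Let $\sW_1$ and $\sW_2$ be the products of $\sZ_e$ along a horizontal and a vertical cycle of the torus, and put $\sW_3=\sW_1\sW_2$ and $\sW_0=I$. We also view these diagonal operators as functions of $y$. The four vectors $\sW_a\ket\Omega$ form an orthonormal basis of the code. Thus
\[
\omega=\sum_{a,b}\omega_{ab}\,\sW_a\ket\Omega\bra\Omega\sW_b,
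\]
where $(\omega_{ab})$ is a $4\times4$ density matrix. In particular, $\sum_{a\ne b}|\omega_{ab}|\le3$. Let $\nu$ be the law of $\xi$, and let $\sX_\xi$ flip the edges on which $\xi=-1$. Then
\begin{equation}\label{eq:rho}
\rho=\sum_{a,b}\omega_{ab}\,\sW_aM_{ab}\sW_b,\qquad M_{ab}:=\sum_\xi\nu(\xi)\,(\sW_a\sW_b)(\xi)\ \sX_\xi\ket\Omega\bra\Omega\sX_\xi.
\end{equation}

We first bound the terms with $a\ne b$. The vector $\sX_\xi\ket\Omega$ depends only on the coset $\xi\cF$, and different cosets give orthonormal vectors. The function $\sW=\sW_a\sW_b$ is constant on each $\fc$, and its four values sum to zero. Therefore
\begin{equation}\label{eq:off}
\begin{split}
\|M_{ab}\|_1&=\frac1{|\cF|}\sum_y\Big|\sum_{\zeta\in\cF}\nu(y\zeta)\sW(\zeta)\Big|\\
&=\frac14\sum_y\Big|\sum_\fc\sW(\fc)\big(P_\fc(y)-Q(y)\big)\Big|\le\sqrt{2\eta},
\end{split}
\end{equation}
where the last step is Pinsker's inequality.

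For the terms with $a=b$ we use the decomposition of Chen and Grover \cite{CG}. The measure $P=\frac14\sum_\fc P_\fc$ is constant on the cosets of $\cF$, and
\[
\bra yM_{aa}\ket{y'}=P(y)\1_{\{yy'\in\cF\}}=\sqrt{P(y)P(y')}\,\1_{\{yy'\in\cF\}}.
\]
Let $H$ be the random even subgraph obtained by selecting each face with probability $\frac12$, independently, and adding the selected boundaries modulo $2$. The channel $\cT(\,\cdot\,)=\E[\sZ_H\,\cdot\,\sZ_H]$ multiplies the matrix entry $(y,y')$ by $\1_{\{yy'\in\cF\}}$. Hence $M_{aa}=\cT(\ket{\psi_P}\bra{\psi_P})$.

By convexity, $\KL(P\|Q)\le\eta$. Jensen's inequality then gives $\langle\psi_P|\psi_Q\rangle\ge e^{-\eta/2}$, so the trace distance between these two pure states is at most $\sqrt{1-e^{-\eta}}\le\sqrt\eta$. The state
\[
\rho':=\sum_a\omega_{aa}\,\sW_a\,\cT(\ket{\psi_Q}\bra{\psi_Q})\,\sW_a
\]
is a mixture of states obtained from $\ket{\psi_Q}$ by single-qubit gates, so it is $R$-separable. By \eqref{eq:rho} and \eqref{eq:off},
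\[
\tfrac12\|\rho-\rho'\|_1\le\sqrt\eta+\tfrac32\sqrt{2\eta}\le CLe^{-cR}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:gates}
The number $m_e$ is determined by two Ising partition functions on a planar graph with $O(r^2)$ edges. By the Fisher--Kasteleyn method, it can be computed to $k$ bits in time polynomial in $r$ and $k$. One can compute it reversibly in ancillas, perform the rotation, and uncompute it. For $r,k=O(\log L)$, this gives a circuit of two-qubit gates with depth polylogarithmic in $L$ and any prescribed inverse polynomial error.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Decoding on $\T_L$ amounts to guessing a uniformly chosen $\fc$ from a sample of $P_\fc$. If $p>p_*$, then Lemma~\ref{lem:sampler} with $r=\lfloor L/8\rfloor$ shows that the four laws are exponentially close in total variation. The success probability thus tends to $\frac14$, and so $p_c\le p_*$.

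The information-percolation bound of Abbe--Boix-Adser\`a \cite{AB} and Polyanskiy--Wu \cite{PW} states that $\E\big[\E[\sigma_0\sigma_x\mid Y_S]^2\big]$ is at most the probability that $0$ and $x$ are connected in Bernoulli bond percolation on $S$ with parameter $t^2$. On $\Z^2$ this probability decays exponentially when $t^2<\frac12$ \cite{Kesten}, that is, when $p>\frac{2-\sqrt2}4$.
\end{proof}

\section{Long-range entanglement}\label{sec:lre}

In this section $p\le p_*$. We construct a noisy version of a Wilson loop whose expectation in $\rho$ is only polynomially small. We then show that a shallow circuit cannot give it a nonzero expectation while respecting the vertex stabilizers. The string deformation argument behind this, and its amplification over many disjoint patches, are adapted from the treatment of stabilizer states by Li, Lee and Yoshida \cite{LLY}.

Set $n=6R$ and $\alpha=(720n^3)^{-8}$. We begin by working inside the \textbf{cell} $[-7n,7n]^2$. Let $\gamma$ be the set of edges with exactly one endpoint in the rectangle $[-6n,6n]\times[1,6n]$. Then $\sX_\gamma$ is a product of vertex stabilizers. Split $\gamma$ into
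\[
\gamma_1:=\big\{\{(i,0),(i,1)\}:0\le i\le6n\big\}\qquad\text{and}\qquad\gamma_2:=\gamma\setminus\gamma_1.
\]

\begin{lemma}\label{lem:loop}
There is a function $\sD(y)\in\{-1,0,1\}$, depending only on the edges in the annulus $\{n/2\le\|x\|_\infty\le5n\}$, such that:
\begin{enumerate}[a.]
\item $\sD(y\cdot\nabla s)=\sD(y)$ for every $s$;
\item $\sD$ changes sign when $y$ is negated on $\gamma_1$;
\item $\E\,\sD(\xi)\ge\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $S,u,v$ from Lemma~\ref{lem:wedge}b. Let $d(y)=\sgn Z(u,v)$, where $Z$ is defined by the formula \eqref{eq:Z} with weights $ty_e$ on $S$, and $\sgn0=0$. Then $d(y\cdot\nabla s)=s_us_vd(y)$. Moreover, $d(Y)$ is the sign of $\E[\sigma_u\sigma_v\mid Y_S]$, and so
\[
\E\,d(\xi)=\E[d(Y)\sigma_u\sigma_v]=\kappa_S(u,v)\ge(720n^3)^{-1}.
\]

Let $\sD$ be the product of the eight images of $d$ under the symmetries of $\Z^2$ that fix the origin. The eight images of $S$ are disjoint, because the midpoints of the edges of $S$ lie in the open wedge $\{0<j<i\}$. Hence the eight factors of $\sD(\xi)$ are independent, which gives c. Each image of $u$ or $v$ appears in exactly two factors, which gives a.

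Of the eight edge sets, only $S$ itself meets $\gamma_1$. On $S$, negating $\gamma_1$ is the same as multiplying by $\nabla s$, where $s=-1$ exactly on the line $j=0$. Since $s_us_v=-1$, this gives b.
\end{proof}

We view $\sD$ as a diagonal operator. It commutes with $\sX_\gamma$ and anticommutes with $\sX_{\gamma_1}$.

\begin{lemma}\label{lem:clean}
Let $\ket\phi=\sU\ket0$, where $\ket0$ is a pure product state and $\sU$ has range at most $R$. Let $\varepsilon$ be the probability that a measurement of $\sX_\gamma$ in the state $\ket\phi$ gives $-1$. Then $|\bra\phi\sD\ket\phi|\le4\sqrt\varepsilon$.
\end{lemma}

\begin{proof}
Conjugation by $\sU$ enlarges supports by at most $R$. Thus $A_k=\sU^\dagger\sX_{\gamma_k}\sU$ is supported in the $R$-neighbourhood $N_k$ of $\gamma_k$. Likewise, $\hat\sD=\sU^\dagger\sD\sU$ is supported in $N_0=\{2R\le\|x\|_\infty\le5n+R\}$. The set $N_1\cap N_2$ lies within distance $R+\frac12$ of the two points $(0,0)$ and $(6n,0)$, so it is disjoint from $N_0$.

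Let $\Pi_k$ be the projection onto the initial state of all qubits and ancillas in $N_0\setminus N_k$. Then $\Pi=\Pi_1\Pi_2$ is the projection onto the initial state on all of $N_0$, and $\Pi_kA_k\ket0=A_k\ket0$. For $\ket\chi=A_1\ket0$, we obtain
\[
\|(I-\Pi)\ket\chi\|=\|(I-\Pi_2)(A_1-A_2)\ket0\|\le\|(I-\sX_\gamma)\ket\phi\|=2\sqrt\varepsilon.
\]

Let $\mu=\bra\phi\sD\ket\phi$ and $B=\hat\sD-\mu I$. Then $\|B\|\le2$ and $\Pi B\Pi=0$, so that $B=(I-\Pi)B+\Pi B(I-\Pi)$. It follows that $|\bra\chi B\ket\chi|\le8\sqrt\varepsilon$. On the other hand, $\sD$ anticommutes with $\sX_{\gamma_1}$, and hence $\bra\chi B\ket\chi=-2\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}b]
If $L<15n$, the claimed bound is trivial for small enough $c$. Otherwise, $\T_L$ contains $N=\lfloor L/(15n)\rfloor^2$ disjoint translates of the cell. Let $\sD^{(k)}$ and $\sX^{(k)}$ be the corresponding translates of $\sD$ and $\sX_\gamma$. These observables all commute. Measure them, and \emph{accept} if
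\[
\sX^{(k)}=1\text{ for every }k\qquad\text{and}\qquad\sum_{k=1}^N\sD^{(k)}\ge\frac{\alpha N}2.
\]

Consider first the state $\rho$. The noise commutes with the vertex stabilizers, so every $\sX^{(k)}$ equals $1$. A measurement of $\rho$ in the basis $\ket y$ gives $\zeta\cdot\xi$ for some flat $\zeta$, and $\zeta$ is a gradient on each cell. By Lemma~\ref{lem:loop}, the outcomes $\sD^{(k)}$ are therefore independent, with means at least $\alpha$. By Hoeffding's inequality, we accept with probability at least $1-e^{-\alpha^2N/8}$.

Now consider a state $\sU\ket0$ as in Lemma~\ref{lem:clean}. After conjugation by $\sU$, the two observables of a cell are still supported in that cell. The outcomes in different cells are thus independent. Let $\varepsilon_k$ be the probability that $\sX^{(k)}=-1$. If $\sum_k\varepsilon_k\ge\alpha^2N/256$, we accept with probability at most $\prod_k(1-\varepsilon_k)\le e^{-\alpha^2N/256}$. Otherwise, Lemma~\ref{lem:clean} shows that the mean of $\sum_k\sD^{(k)}$ is at most
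\[
4\sum_k\sqrt{\varepsilon_k}\le4\Big(N\sum_k\varepsilon_k\Big)^{1/2}\le\frac{\alpha N}4,
\]
and by Hoeffding's inequality we accept with probability at most $e^{-\alpha^2N/32}$.

By linearity, every $R$-separable state is accepted with probability at most $e^{-\alpha^2N/256}$. Consequently,
\[
\delta_R(\rho)\ge1-2e^{-\alpha^2N/256}.
\]
Since $\alpha^2$ is a constant multiple of $R^{-48}$ and $N\ge(L/(180R))^2$, the proof is complete.
\end{proof}

\section{Perspectives and open questions}\label{sec:open}

The one part of the predicted picture that we have not established no longer involves quantum states.

\begin{question}
Is $p_c=p_*$? In particular, does the optimal decoder of the $w\times w$ surface code succeed with probability tending to $1$ for every $p<p_*$?
\end{question}

We made no attempt to optimize the exponent $50$ in Theorem~\ref{thm:main}.

\begin{question}
For $p<p_*$, does $\delta_R(\rho)$ tend to $1$ whenever $R=o(L)$?
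\end{question}

Chen and Grover also predict separability transitions for the three-dimensional toric code and for the X-cube model. The sampling argument of Section~\ref{sec:sre} uses planarity only to bound the influence of the boundary of a box. Proposition~\ref{prop:sub}, however, relies on planarity in an essential way.

\begin{question}
Does the three-dimensional toric code have a sharp separability transition under bit-flip or phase-flip noise?
\end{question}

\end{document}
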